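\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{\bf Direction and Size of the Adjacency Effect in Similarity-Based Random Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The similarity-based generalized Dirichlet process (SGDP) is a prior on partitions that uses adjacency between items. It is known that a single prior allocation favours a cluster more when that cluster contains more neighbours of the new item. We extend this monotonicity to the posterior distribution, for every likelihood, hyperprior and distribution of the allocation order. We then determine the size of the effect on the whole prior. For all sparse graphs and all values of the similarity $\tau$ of non-adjacent items, we bound the asymptotic total variation distance between the priors with and without adjacency. The bound is an equality, including its constant, under a second-moment condition on the degrees. On a lattice with $n$ sites, the distance tends to zero exactly when $\tau\gg n^{-2}(\log n)^{2/(\alpha\beta)}$. We also find the exact growth of the number of clusters, which is of order $(\log n)^{1/(\alpha\beta)}$ for every graph and every fixed $\tau$.
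\end{abstract}

\section{Introduction}

Neighbouring regions often behave alike, and a prior for spatial clustering should reflect this. The Ewens--Pitman attraction (EPA) distribution of \citet{dahl} does so by allocating items one at a time according to pairwise similarities. Under the EPA distribution, the prior probability that two items share a cluster increases with their similarity, and the law of the number of clusters is free of the similarities.

\citet{wsk} combined this idea with the generalized Dirichlet process \citep[GDP,][]{hjort,rd} to obtain the SGDP. Their Proposition~1 states that, given the earlier allocations, the prior probability of joining a cluster increases with the number of neighbours in it. Their Proposition~2 averages this statement over the hyperparameters. Both results concern one step of the prior. They leave open whether the effect survives conditioning on data and on later allocations, and how large it is.

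We answer both questions. The direction of the effect is always the intended one: raising the similarity of two items cannot lower their posterior probability of sharing a cluster (Theorem~\ref{thm:mono}). Our main result, Theorem~\ref{thm:tv}, gives the size of the effect on the prior. Suppose that the adjacency graph has edge density $\rho_n\to0$ and that the allocation order is uniformly random. Then deleting all edges changes the prior, in total variation, by at most $1-e^{-\Lambda_n}+o(1)$, where
\begin{equation}\label{eq:Lambda}
\Lambda_n=\frac{\pi\sqrt{\alpha\beta}}{\alpha\beta+1}\,\frac{\rho_n}{\sqrt{\tau_n}}
\left\{\frac{\alpha\beta\,\Gamma(\alpha)}{2\,\Gamma(\alpha-\alpha\beta)}\log\frac1{\tau_n}\right\}^{1/(\alpha\beta)} .
\end{equation}
Equality holds for lattices, regular graphs and, more generally, graphs whose degrees have a bounded coefficient of variation. In particular, for fixed $\tau$ the prior asymptotically ignores any sparse graph. The proof rests on a description of the number and sizes of the clusters (Theorem~\ref{thm:K}).

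The cause is that the SGDP rewards cluster size twice, so its reinforcement is quadratic. Superlinear reinforcement is known to produce one dominant class in urn and network models \citep{davis,os}, and it has been used deliberately in clustering \citep{lu,poux}. We borrow from that literature the exponential embedding, due to Rubin and presented by \citet{davis}. The SGDP differs from those models in that its allocations depend on a graph, and on all the cluster sizes in their order of appearance.

Section~\ref{sec:def} recalls the SGDP. Section~\ref{sec:prop} proves the three theorems and relates them to other partition distributions. Section~\ref{sec:dis} discusses their scope.

\section{Similarity-based random partition distribution}\label{sec:def}

\subsection{GDP-type allocation}

Let $\alpha>0$ and $\beta\in(0,1)$, and put $a=\alpha\beta$ and $b=\alpha(1-\beta)$. Items are allocated in an order $\sigma$, and $z_t$ is the cluster of the item $\sigma(t)$ in position $t$. Clusters are labelled in order of appearance. Suppose that the first $t$ items form $K_t=k$ clusters of sizes $N_1,\dots,N_k$. Define
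\[
S_l=N_l+\dots+N_k,\qquad g(s)=\frac{b+s}{\alpha-1+s},\qquad G_j=\prod_{l=2}^{j}g(S_l).
\]
The GDP-type rule of \citet{wsk} sends the next item to cluster $j\le k$, or to a new cluster, with respective probabilities
\begin{equation}\label{eq:gdp}
q_j=\frac{(N_j+a-1)\,G_j}{\alpha+t-1},\qquad r_t=\frac{b\,G_k}{\alpha+t-1}.
\end{equation}
These are positive and sum to one. We suppress the dependence of $N_j,S_j,G_j,q_j$ on $t$.

\subsection{Pairwise similarity}

Let $w_{uv}=w_{vu}>0$ be the weight of the pair $\{u,v\}$, written $\lambda(s_{uv})$ by \citet{wsk}. Put $L_j=\sum_{i\le t:\,z_i=j}w_{\sigma(i)\sigma(t+1)}$. After substituting its normalizing factor, the SGDP rule reads
\begin{equation}\label{eq:sgdp}
p_t(j)=(1-r_t)\frac{L_jq_j}{\sum_{l\le k}L_lq_l}\quad(j\le k),\qquad p_t(k+1)=r_t .
\end{equation}
In the \emph{adjacency model}, $w_{uv}=1$ for adjacent items and $w_{uv}=\tau\in(0,1]$ otherwise. A positive increasing $\lambda$ other than the identity only replaces $\tau$ by $\lambda(\tau)/\lambda(1)$.

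When all weights are equal, we write $p_t^0$ for \eqref{eq:sgdp}. Among existing clusters,
\begin{equation}\label{eq:null}
p_t^0(j)\propto f(N_j)\,G_j,\qquad f(m)=m(m+a-1).
\end{equation}
Throughout, $C$ is a constant that may change from line to line, and
\[
c=\frac{a\,\Gamma(\alpha)}{\Gamma(b)},\qquad \kappa(x)=(c\log x)^{1/a}.
\]

\section{Properties of the SGDP}\label{sec:prop}

\subsection{Direction of the adjacency effect}

Let $\Pi$ be the partition of $n$ items. Let $\vartheta$ collect $\alpha,\beta,\tau$, the order $\sigma$ and any other parameters, and give it an arbitrary prior. The weights may depend on $\vartheta$, in which case inequalities between weights are required for every $\vartheta$. The data $y$ have an arbitrary likelihood $\ell(\Pi,\vartheta)\ge0$. We compare two arrays $w,w'$, keeping the likelihood and the prior of $\vartheta$ fixed, and assume only that both posteriors exist.

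\begin{theorem}\label{thm:mono}
\begin{enumerate}
\item[(i)] Suppose that $w'\ge w$ on pairs within clusters of $\Pi$ and $w'\le w$ on pairs separated by $\Pi$. Then $P_{w'}(\Pi\mid\vartheta)\ge P_w(\Pi\mid\vartheta)$. The inequality is strict exactly when, for some pair whose weight changes, the later item joins one of at least two existing clusters.
\item[(ii)] Let $B,B'$ be disjoint nonempty sets of items. Suppose that $w'\ge w$ on pairs joining $B$ to $B'$ and $w'=w$ elsewhere. Let $\mathcal H$ be any event for $(\Pi,\vartheta)$, of positive posterior probability, on which each of $B$ and $B'$ lies within a cluster. Then the event $\mathcal M$ that $B\cup B'$ lies within a cluster satisfies
\[
P_{w'}(\mathcal M\mid\mathcal H,y)\ge P_w(\mathcal M\mid\mathcal H,y).
\]
In particular, the posterior probability that $u$ and $v$ share a cluster is nondecreasing in $w_{uv}$.
\end{enumerate}
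\end{theorem}

\begin{proof}
(i) The probability of $\Pi$ is a product of factors \eqref{eq:sgdp}, in which $r_t$ and $q_l$ depend on $(\Pi,\vartheta)$ but not on the weights. An item joining the existing cluster $j$ contributes
\[
(1-r_t)\Big(1+\sum_{l\ne j}\frac{L_lq_l}{L_jq_j}\Big)^{-1}.
\]
Passing to $w'$ weakly raises $L_j$ and weakly lowers every other $L_l$. The factor therefore cannot decrease. It increases exactly when the sum is nonempty and some $L_l$ changes.

(ii) By (i), $P_{w'}(\Pi\mid\vartheta)\ge P_w(\Pi\mid\vartheta)$ on $\mathcal H\cap\mathcal M$. On $\mathcal H\setminus\mathcal M$ every changed pair is separated, so (i) with $w$ and $w'$ exchanged gives the reverse inequality. Multiplying by $\ell$ and integrating over each event shows that the posterior odds of $\mathcal M$ given $\mathcal H$ cannot decrease. For $B=\{u\}$ and $B'=\{v\}$, we may take $\mathcal H$ to be the whole space.
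\end{proof}

Propositions~1 and~2 of \citet{wsk} are the case where $\ell=1$, the order is fixed, $\mathcal H$ specifies the earlier allocations, $B$ is the new item and $B'$ is an existing cluster. Theorem~\ref{thm:mono} also covers the full conditionals of a Gibbs sampler and the entries of the posterior co-clustering matrix.

The condition on $\mathcal H$ cannot be dropped. Take three items in their natural order, with $B=\{1\}$ and $B'=\{2,3\}$. Raising $w_{13}$ leaves the prior probability of $\{\{1,2,3\}\}$ unchanged and raises that of $\{\{1,3\},\{2\}\}$. If the likelihood is the indicator of these two partitions, the posterior probability of $\mathcal M$ falls.

\subsection{Number and sizes of clusters}

From now on $\alpha$ and $\beta$ are fixed. In this subsection, infinitely many items are allocated in their natural order. For constants $R_0\ge1$ and $\delta\in(0,1]$, let $\mathcal W$ be the class of arrays with
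\[
\max_{i\le t}w_{i,t+1}\le R_0\,t^{1-\delta}\min_{i\le t}w_{i,t+1}\qquad(t\ge1).
\]
With $R_0=1/\tau$ and $\delta=1$, this class contains the adjacency model for every graph and every order. A finite array can be extended by constant rows. Hence statements that are uniform over $\mathcal W$ also apply to graphs that change with $n$ and to random orders.

\begin{theorem}\label{thm:K}
Let $\alpha>0$ and $\beta\in(0,1)$.
\begin{enumerate}
\item[(i)] For each $w\in\mathcal W$, almost surely only finitely many clusters ever receive a second item, and $K_n/\kappa(n)\to1$.
\item[(ii)] Uniformly over $\mathcal W$, we have $E|K_n/\kappa(n)-1|\to0$. If $a>1/2$, then also, uniformly in Kolmogorov distance,
\[
\frac{K_n-\kappa(n)}{\sqrt{\kappa(n)}}\ \Longrightarrow\ N\Big(0,\frac1{2a-1}\Big).
\]
\item[(iii)] If all weights are equal, almost surely exactly one cluster becomes infinite.
\end{enumerate}
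\end{theorem}

\begin{proof}
Put
\begin{equation}\label{eq:gamma}
\gamma(k)=\prod_{s=1}^kg(s)=\frac{\Gamma(\alpha)\Gamma(b+k+1)}{\Gamma(b+1)\Gamma(\alpha+k)},
\qquad\text{so that}\quad b\,\gamma(k)\sim\frac ca\,k^{1-a}.
\end{equation}
The function $g$ increases to $1$ if $a\ge1$ and decreases to $1$ if $a\le1$. Since $S_l\ge K_t-l+1$, every $G_j$ lies between $1$ and $\gamma(K_t-1)$.

\medskip\noindent
\emph{Step 1: late clusters remain singletons.} Let $a_0=\min(a,1)$. Then $r_t\le CK_t^{1-a_0}/t$. A new cluster raises $K_t^{a_0}$ by at most $K_t^{a_0-1}\le1$, so the conditional mean of $\exp(K_{t+1}^{a_0}-K_t^{a_0})$ is at most $1+C/t$. Thus $E\exp(K_t^{a_0})\le Ct^C$, and for every $m>0$,
\begin{equation}\label{eq:mom}
EK_t^m\le C_m\{\log(t+1)\}^{m/a_0}.
\end{equation}
Let $\chi_t$ be the conditional probability that item $t+1$ joins a singleton. We have $\sum_lf(N_l)\ge a_0\sum_lN_l^2\ge a_0t^2/K_t$, and therefore
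\[
\chi_t\le R_0t^{1-\delta}\,\frac{aK_t\max_jG_j}{\min_jG_j\,\sum_lf(N_l)}\le C\,t^{-1-\delta}K_t^{2+|1-a|}.
\]
Let $t_*$ be the last position at which an item joins a singleton, with $t_*=1$ if there is none. By \eqref{eq:mom},
\begin{equation}\label{eq:tstar}
\lim_{s\to\infty}\sup_{\mathcal W}P(t_*>s)=0,\qquad EK_{t_*}\le1+\sum_tE[K_t\chi_t]\le C.
\end{equation}
This proves the first assertion of (i).

\medskip\noindent
\emph{Step 2: comparison chains.} Take independent uniform variables $U_t$, and open a new cluster at step $t$ when $U_t\le r_t$. For $s\ge1$, define
\[
Z^s_s=1,\qquad Z^s_{t+1}=Z^s_t+\mathbf 1\Big\{U_t\le\frac{b\,\gamma(Z^s_t-1)}{\alpha+t-1}\Big\}.
\]
When $Z_t^s=k$, the threshold is the value of $r_t$ for sizes $(t-k+1,1,\dots,1)$, so it is a probability. These chains do not involve the weights.

If $t\ge s\ge t_*$, all clusters with labels above $K_s$ are singletons. For $a\ge1$ this gives $\gamma(K_t-1)\le G_{K_t}\le\gamma(K_t-K_s)$, where the first inequality holds at all times. All the processes have increments $0$ or $1$, so their order can change only from a tie, and at a tie their thresholds are ordered. By induction,
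\begin{equation}\label{eq:sand}
Z^1_t\le K_t\le Z^s_t+K_s-1\qquad(t\ge s\ge t_*).
\end{equation}
For $a\le1$, all these inequalities are reversed.

\medskip\noindent
\emph{Step 3: limits of the chains.} Fix $s$, write $Z=Z^s$, and let $Q_t$ be the sum of its conditional jump probabilities before time $t$. By L\'evy's extension of the Borel--Cantelli lemma, $Z$ and $Q$ are almost surely either both bounded, or both unbounded with $Z_t\sim Q_t$. Bounded $Z$ would make $Q$ diverge, so the second case holds. By \eqref{eq:gamma}, $Q_{t+1}^a-Q_t^a\sim c/t$. Hence $Z_t\sim\kappa(t)$ almost surely, and \eqref{eq:sand} completes (i).

Next let $\Phi(k)=\Gamma(\alpha+k-1)/\Gamma(b+k-1)=k^a+O(k^{a-1})$. Since $\Phi(k+1)-\Phi(k)=c/\{b\gamma(k-1)\}$, the process
\[
\Phi(Z_n)-\sum_{t=s}^{n-1}\frac c{\alpha+t-1}
\]
is a martingale. Its increment at time $t$ is bounded by $CZ_t^{a-1}$ and has conditional variance almost surely asymptotic to $ac\,\kappa(t)^{a-1}/t$. For $a>1/2$, these variances sum to $\{1+o(1)\}a^2\kappa(n)^{2a-1}/(2a-1)$. Moreover, $\max_{t\le n}Z_t^{a-1}=o(\kappa(n)^{a-1/2})$ almost surely, which gives the conditional Lindeberg condition. The martingale central limit theorem \citep[Corollary~3.1]{hh} and the delta method yield the stated normal limit for $Z_n$.

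By \eqref{eq:tstar} and \eqref{eq:sand}, letting $n\to\infty$ and then $s\to\infty$ transfers this limit, and the convergence in probability, to $K_n$ uniformly over $\mathcal W$. For convergence in mean we need uniform integrability. When $a\le1$, it follows from \eqref{eq:mom}. When $a>1$, we have $Z^s\le Z^1$ and hence $K_n\le Z_n^1+K_{t_*}$. Here $EK_{t_*}\le C$, and the martingale gives $E(Z_n^1)^a\le C\kappa(n)^a$. This proves (ii).

\medskip\noindent
\emph{Step 4: equal weights.} By (i), at least one cluster is infinite. Fix labels $i<j$, and let $\mathcal A$ be the event that both clusters are infinite. Condition on the first $t$ allocations, with $N_j=m\ge1$.

Continue the process in continuous time, with rates proportional to the transition probabilities, scaled so that cluster $i$ grows at rate $f(N_i)$. By \eqref{eq:null}, cluster $j$ grows at rate $Hf(N_j)$, where $H=\prod_{l=i+1}^jg(S_l)$. All these $S_l$ are at least $m$, so $|H-1|\le C_j/m$ at all times. Up to the accumulation time of the jumps, the time-change construction \citep[Section~6.4]{ek} represents the two sizes as $X(u)$ and $X'(\int_0^uH)$. Here $X$ and $X'$ are independent pure birth processes with rates $f$.

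Let $\zeta$ and $\zeta'$ be their explosion times. On $\mathcal A$, the accumulation time is $\zeta$ and $\zeta'=\int_0^\zeta H$. Thus $|\zeta'/\zeta-1|\le C_j/m$ on $\mathcal A$. On the other hand, $\zeta'$ is a sum of independent exponential variables with rates $f(m),f(m+1),\dots$. Its mean and variance are asymptotic to $1/m$ and $1/(3m^3)$, and the third moments of the summands total $O(m^{-5})$. Lyapunov's theorem gives
\[
\sqrt{3m}\,\log(\zeta'/E\zeta')\Longrightarrow N(0,1).
\]
So the probability that $\log\zeta'$ falls in an interval of length $O(1/m)$ tends to zero, uniformly in the interval. Since $\zeta$ is independent of $\zeta'$, we obtain $P(\mathcal A\mid z_1,\dots,z_t)\le\varepsilon_j(N_j)$, where $\varepsilon_j(m)\to0$ as $m\to\infty$. On $\mathcal A$, the right side tends to $0$, while the left side tends to $1$ almost surely by L\'evy's zero--one law. Therefore $P(\mathcal A)=0$.
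\end{proof}

\subsection{Size of the adjacency effect}

Consider the adjacency model on a graph with $n$ vertices, degrees $d_v$ and edge density $\rho_n=\sum_vd_v/\{n(n-1)\}$. Let $\tau_n\in(0,1]$ be arbitrary. As in \citet{wsk}, the order $\sigma$ is uniformly random. Let $P_n$ be the prior law of the partition, and let $P_n^0$ be its law when all edges are deleted. Define the event
\[
\mathcal E_n=\{\text{at least two clusters each contain a pair of adjacent items}\}.
\]
For the exact limit we use the degree condition
\begin{equation}\tag{D}\label{eq:D}
0<\frac1n\sum_vd_v^2\le C\Big(\frac1n\sum_vd_v\Big)^2\qquad\text{for all }n.
\end{equation}

\begin{theorem}\label{thm:tv}
Let $\alpha>0$ and $\beta\in(0,1)$, and define $\Lambda_n$ by \eqref{eq:Lambda}. For every sequence of graphs with $\rho_n\to0$ and every sequence $\tau_n\in(0,1]$,
\[
\TV(P_n,P_n^0)=P_n(\mathcal E_n)+o(1)\le1-e^{-\Lambda_n}+o(1).
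\]
If \eqref{eq:D} holds, then
\[
\TV(P_n,P_n^0)=1-e^{-\Lambda_n}+o(1).
\]
\end{theorem}

The idea is that adjacency acts only when it draws an item away from the dominant cluster towards a neighbour in a small cluster. Two lemmas count these opportunities. We abbreviate $\rho=\rho_n$, $T=\tau_n^{-1/2}$ and $\eta=T^2-1$.

Let $z=(z_t)_{t\ge1}$ follow the equal-weight rule $p^0$, and let $J$ be its infinite cluster. By Theorem~\ref{thm:K}, $N_J\sim t$, the other sizes are bounded, and the ratios $G_j/G_J$ are bounded by a power of $\log t$. Hence there is almost surely a time $t_0\ge2$ such that, for all $t\ge t_0$,
\[
J\le K_t,\qquad z_{t+1}\in\{J,K_t+1\},\qquad q_J=\max_jq_j .
\]
The set $F_t=\{i\le t:z_i\ne J\}$ has size $K_t+O(1)\sim\kappa(t)$. For $i\in F_t$, define from the state at time $t$
\[
x_{i,t}=\frac{\eta\,q_{z_i}}{\sum_lN_lq_l},\qquad h_{i,t}=\frac{x_{i,t}}{1+x_{i,t}}.
\]
For $m\le\infty$, put $I_m=\{(i,t):t_0\le t<m,\ z_{t+1}=J,\ i\in F_t\}$. None of these quantities involves the graph.

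\begin{lemma}\label{lem:sum}
For almost every $z$, the sum $\sum_{I_\infty}h_{i,t}$ is finite and nondecreasing in $T$. For every $M\in(0,\infty]$, as $T\to\infty$,
\[
\frac1{T\kappa(T)}\sum_{I_{MT}}h_{i,t}\ \longrightarrow\ \Psi(M):=\int_0^M\!\!\int_0^1\frac{av^{a-1}}{av^{a-1}+u^2}\,dv\,du .
\]
Moreover, $\Psi(\infty)=\pi\sqrt a/(a+1)$, so that $\Lambda_n=\Psi(\infty)\rho\,T\kappa(T)$.
\end{lemma}

\begin{proof}
Constants may depend on $z$. Let $k_0=K_{t_0}$. For $l\le k_0$, we have $S_l\to\infty$ and hence $G_l\to1$. For $l>k_0$,
\[
N_l=1,\qquad G_l=G_{k_0}\frac{\gamma(K_t-k_0)}{\gamma(K_t-l)}.
\]
By \eqref{eq:gamma}, $\sum_{l>k_0}G_l=O(K_t)$, and so $\sum_lf(N_l)G_l\sim t^2$. Using $h\le\min(1,x)$, we get
\begin{equation}\label{eq:dom}
\sum_{i\in F_t}h_{i,t}\le C\kappa(t)\min(1,T^2/t^2).
\end{equation}
This proves finiteness, and each $h_{i,t}$ is nondecreasing in $T$.

Let $t=\lfloor uT\rfloor$ with $u>0$ fixed. For a singleton whose label $l$ satisfies $(K_t-l)/K_t\to v\in(0,1)$, the formulas above give $x_{i,t}\to av^{a-1}/u^2$. Since $K_t\sim\kappa(T)$ and $0\le h\le1$, the Riemann sum $\kappa(T)^{-1}\sum_{i\in F_t}h_{i,t}$ tends to the inner integral. For $T\ge e$, \eqref{eq:dom} bounds this sum by $C\{\log(e+u)\}^{1/a}\min(1,u^{-2})$, so dominated convergence applies in $u$.

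For finite $M$, only $O(\kappa(T))$ times $t<MT$ have $z_{t+1}\ne J$. Omitting them changes the sum by $O(\kappa(T)^2)=o(T\kappa(T))$. The case $M=\infty$ follows from the same domination. Finally, integrating first in $u$ gives $\Psi(\infty)=\frac\pi2\int_0^1\sqrt a\,v^{(a-1)/2}dv=\pi\sqrt a/(a+1)$.
\end{proof}

Let $A_{i,t}$ indicate that $\sigma(i)$ and $\sigma(t+1)$ are adjacent.

\begin{lemma}\label{lem:pois}
Let $m\le n$, and let $F\subset\{1,\dots,m\}$ have size $k$. Let $I$ be a set of pairs $(i,t)$ with $i\in F$ and $t+1\in\{1,\dots,m\}\setminus F$, and let $h_{i,t}\in[0,1]$. All of these are nonrandom and may depend on $n$. Suppose that
\[
m\rho\to0,\qquad km\rho=O(1),\qquad k^2(\rho+1/n)\to0 .
\]
Put $W=\prod_I(1-A_{i,t}h_{i,t})$ and $\mu=\rho\sum_Ih_{i,t}$. Then $EW\ge e^{-\mu}-o(1)$. Under \eqref{eq:D}, $EW=e^{-\mu}+o(1)$.
\end{lemma}

\begin{proof}
Take a uniform order $\tilde\sigma$ and independent uniform items $\xi_i$, $i\in F$. If the $2k$ items $\xi_i,\tilde\sigma(i)$, $i\in F$, are distinct, form $\sigma$ from $\tilde\sigma$ by exchanging $\xi_i$ and $\tilde\sigma(i)$ for each $i$. Otherwise let $\sigma=\tilde\sigma$. The law of $\sigma$ is invariant under relabelling the items, so it is uniform.

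With probability at least $1-2k^2(\rho+1/n)$, these $2k$ items are distinct and span no edge. In that case $A_{i,t}$ equals the indicator that $\xi_i$ is adjacent to $\tilde\sigma(t+1)$, for all $(i,t)\in I$. We may therefore use the latter indicators in $W$, at a cost of $o(1)$.

Given $\tilde\sigma$, the factors for different $i$ are now independent. Hence
\[
E[W\mid\tilde\sigma]=\prod_{i\in F}(1-\nu_i),\qquad
0\le\nu_i\le\mu_i:=\frac1n\sum_{t:(i,t)\in I}h_{i,t}\,d_{\tilde\sigma(t+1)} .
\]
We have $E\sum_i\mu_i=(1-1/n)\mu=O(1)$ and $E\max_i\mu_i\le m\rho\to0$. Thus $\sum_i\nu_i^2\to0$ in probability, and $EW=E\exp(-\sum_i\nu_i)+o(1)$. Jensen's inequality gives the first claim.

Under \eqref{eq:D}, the probability that $\xi_i$ is adjacent to the items in two specified positions of $\tilde\sigma$ is at most $C\rho^2$. Bonferroni's inequality gives $E\sum_i(\mu_i-\nu_i)\le Ckm^2\rho^2\to0$. Also, $\sum_i\mu_i$ is a combination of at most $m$ degrees sampled without replacement, with coefficients in $[0,k/n]$. Their covariances are nonpositive, so its variance is at most $Cmk^2\rho^2\to0$. Hence $\sum_i\nu_i-\mu\to0$ in probability, which gives the second claim.
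\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
The statement is trivial for a graph without edges, so assume that there is an edge.

\medskip\noindent
\emph{Step 1: a coupling.} Draw $z$ as above, independently of $\sigma$. At time $t$, let $D_j$ be the number of neighbours of $\sigma(t+1)$ in cluster $j$. Then $L_j=\tau_n(N_j+\eta D_j)$, so
\begin{equation}\label{eq:ratio}
\frac{p_t(j)}{p^0_t(j)}=\frac{1+\eta D_j/N_j}{1+\eta\sum_lD_lq_l\big/\sum_lN_lq_l}\qquad(j\le K_t).
\end{equation}
For a new cluster the ratio is $1$. Let $R_t$ be the ratio at $j=z_{t+1}$.

Construct a second sequence $z'$ as follows. While the sequences agree, set $z'_{t+1}=z_{t+1}$ with probability $\min(1,R_t)$. Otherwise draw $z'_{t+1}$ proportionally to $(p_t-p^0_t)_+$, and say that a \emph{split} occurs. After a split, continue $z'$ by \eqref{eq:sgdp}. Each step is a maximal coupling, so the partitions defined by $(\sigma,z')$ and $(\sigma,z)$ have laws $P_n$ and $P_n^0$. Writing $\mathcal S$ for the event of a split, we have
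\begin{equation}\label{eq:split}
\TV(P_n,P_n^0)\le P(\mathcal S),\qquad P(\mathcal S^c\mid z,\sigma)=\prod_{t<n}\min(1,R_t).
\end{equation}

\medskip\noindent
\emph{Step 2: a split is visible in the partition.} Let $\theta$ be the first $t$ for which $\sigma(t+1)$ has an earlier neighbour. No split occurs before step $\theta$. The variable $\theta$ is independent of $z$, and $P(\theta<s)\le s^2\rho\to0$ for each $s$. Also $P(z_{t+1}\ne J)\le P(t_0>t)+Er_t\to0$ as $t\to\infty$. Hence, with probability tending to one, $\theta\ge t_0$ and $z_{\theta+1}=J$.

On this event, put $D=\sum_jD_j\ge1$ at time $\theta$. Since $q_J$ is maximal, \eqref{eq:ratio} gives
\[
R_\theta\ge\frac{1+\eta D_J/N_J}{1+\eta D/N_J}\ge\frac{D_J}D .
\]
Condition on $z$, on $\theta=t$, on $\sigma(t+1)$ and on the set of the first $t$ items. The order of those $t$ items is still uniform, so the conditional mean of $1-D_J/D$ is $|F_t|/t$. This ratio tends to zero. Therefore, with probability tending to one, $D_J\ge1$ and there is no split at step $\theta$. Cluster $J$ of $z'$ then contains an edge.

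Suppose that a split occurs at a later step $t$. Then $R_t<1$, which forces $z_{t+1}=J$. The label $j=z'_{t+1}$ satisfies $p_t(j)>p_t^0(j)$. By \eqref{eq:ratio}, $j$ is an existing cluster other than $J$ with $D_j>0$. So a second cluster of $z'$ contains an edge. We have shown that $P(\mathcal S)\le P_n(\mathcal E_n)+o(1)$.

In $z$, any two positions that share a cluster other than $J$ are at most $t_0$. Thus $P_n^0(\mathcal E_n)\le E\min(1,t_0^2\rho)\to0$. Together with \eqref{eq:split}, this gives
\begin{equation}\label{eq:three}
\TV(P_n,P_n^0)=P_n(\mathcal E_n)+o(1)=P(\mathcal S)+o(1).
\end{equation}

\medskip\noindent
\emph{Step 3: the probability of a split.} By passing to subsequences, we may assume that $\Lambda_n\to\Lambda\in[0,\infty]$. By bounded convergence, it suffices to prove the required bounds for $P(\mathcal S\mid z)$, for almost every $z$. We fix $z$ and let constants depend on it.

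With probability at least $1-t_0^2\rho$, we have $R_t=1$ for all $t<t_0$. For $t\ge t_0$ with $z_{t+1}=J$, the denominator in \eqref{eq:ratio} is at most $1+\eta D_J/N_J+\sum_{i\in F_t}A_{i,t}x_{i,t}$. Consequently,
\begin{equation}\label{eq:prod}
\min(1,R_t)\ge\Big(1+\sum_{i\in F_t}A_{i,t}x_{i,t}\Big)^{-1}\ge\prod_{i\in F_t}(1-A_{i,t}h_{i,t}).
\end{equation}
Equality holds throughout if $\sigma(t+1)$ has no neighbour in $\sigma(F_t)$, or if it has only one earlier neighbour.

\emph{Case $\Lambda=0$.} By \eqref{eq:split}, \eqref{eq:prod} and Lemma~\ref{lem:sum},
\[
P(\mathcal S\mid z)\le t_0^2\rho+\rho\sum_{I_\infty}h_{i,t}\le C(\rho+\Lambda_n)\to0 .
\]

\emph{Case $0<\Lambda<\infty$.} Here $T\to\infty$ and $\rho T\kappa(T)=O(1)$. Fix $M<\infty$, and take $m=\min(n,\lceil MT\rceil)$, $F=F_m$ and $I=I_m$. Then $k=O(\min\{\kappa(T),\kappa(n)\})$, so the hypotheses of Lemma~\ref{lem:pois} hold. The two lemmas give
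\[
P(\mathcal S^c\mid z)\ge EW-\rho\sum_{I_\infty\setminus I_{MT}}h_{i,t}-o(1)
\ge e^{-\Lambda}-\Lambda\Big\{1-\frac{\Psi(M)}{\Psi(\infty)}\Big\}-o(1).
\]
Letting $M\to\infty$ proves the upper bound on $P(\mathcal S\mid z)$ for all sparse graphs.

Now assume \eqref{eq:D}. Since $d_v\le d_v^2$, it implies $\rho\ge1/(Cn)$. Thus $T=o(n)$, and $m=\lceil MT\rceil$ for large $n$. Strict inequality in \eqref{eq:prod} for some $t<m$ requires a path of two edges among the first $m$ items, with one end in $\sigma(F_m)$. This has probability at most $Ckm^2\rho^2\to0$. Dropping the factors with $t<t_0$ or $t\ge m$ from \eqref{eq:split}, we obtain
\begin{equation}\label{eq:up}
P(\mathcal S^c\mid z)\le EW+o(1)=\exp\{-\Lambda\Psi(M)/\Psi(\infty)\}+o(1).
\end{equation}
Letting $M\to\infty$ gives $P(\mathcal S\mid z)\to1-e^{-\Lambda}$.

\emph{Case $\Lambda=\infty$.} The upper bound is trivial. Assume \eqref{eq:D} and fix $\Lambda'\in(0,\infty)$. For large $n$, choose $T'\le T$ with $\Psi(\infty)\rho T'\kappa(T')=\Lambda'$, and take $m=\lceil MT'\rceil$. The exceptional event used for \eqref{eq:up} depends on $m$ but not on $T$, so the inequality in \eqref{eq:up} still holds. Replacing $T$ by $T'$ in the $h_{i,t}$ can only increase $W$. Hence $\limsup P(\mathcal S^c\mid z)\le\exp\{-\Lambda'\Psi(M)/\Psi(\infty)\}$, and $\Lambda'$ is arbitrary.

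Combining the three cases with \eqref{eq:three} proves the theorem.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] If $\rho_n\to0$, then $\TV(P_n,P_n^0)\to0$ for every fixed $\tau>0$. The same holds after averaging over any fixed prior on $(\alpha,\beta,\tau)$ with $\tau\in(0,1]$.
\item[(ii)] Suppose that the degrees are bounded and there are no isolated vertices. Put $\tau_n^*=n^{-2}(\log n)^{2/(\alpha\beta)}$. Then $\TV(P_n,P_n^0)\to0$ if and only if $\tau_n/\tau_n^*\to\infty$, and $\TV(P_n,P_n^0)\to1$ if and only if $\tau_n/\tau_n^*\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For fixed parameters, $\Lambda_n=O(\rho_n)$. Convexity of total variation and bounded convergence then give (i). In (ii), condition \eqref{eq:D} holds and $\rho_n\asymp1/n$. If $\tau_n=u\tau_n^*$ for a fixed $u>0$, then $\Lambda_n$ eventually lies between two positive multiples of $u^{-1/2}$, with constants free of $u$. Since $\Lambda_n$ decreases in $\tau_n$, the claim follows.
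\end{proof}

Some degree condition is needed for equality in Theorem~\ref{thm:tv}. A star has no two disjoint edges, so $\mathcal E_n$ is empty and the distance tends to zero for every $\tau_n$, even when $\Lambda_n\to\infty$.

\subsection{Connection to other distributions}

The rule \eqref{eq:gdp} is the predictive rule of a partially exchangeable partition \citep{pitman}. Its frequencies, in order of appearance, are $V_j\prod_{l<j}(1-V_l)$ with independent $V_j\sim\mathrm{Beta}(a,b)$. Indeed, given the allocations, the $V_j$ are independent $\mathrm{Beta}(a+N_j-1,b+S_{j+1})$, with $S_{k+1}=0$, and taking means yields \eqref{eq:gdp}. For this partition, $K_n/\log n\to1/E[-\log(1-V_1)]$ almost surely \citep[Section~7]{gnedin}.

\citet{wsk} argue that similarity leaves the growth of $K_n$ unchanged because $r_t$ does not contain the weights. Theorem~\ref{thm:K} proves this in one sense: the leading term is the same for every graph and every fixed $\tau$. However, $r_t$ depends on the cluster sizes when $a\ne1$, and passing from \eqref{eq:gdp} to \eqref{eq:sgdp} changes the order of growth from $\log n$ to $(\log n)^{1/a}$. Under both rules $EK_n\to\infty$. The bounded expectation for $a>1$, which they quote from \citet{rd}, therefore holds for neither rule.

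The EPA distribution chooses among existing clusters proportionally to $L_j$, whereas the SGDP with $a=1$ uses $L_jN_j$. The extra factor produces the quadratic reinforcement in \eqref{eq:null}. For the same reason, setting $\tau=1$ does not recover \eqref{eq:gdp}. The proof of Theorem~\ref{thm:mono} applies unchanged to the EPA distribution, while Theorems~\ref{thm:K} and~\ref{thm:tv} rely on this extra factor.

\section{Discussion}\label{sec:dis}

Adjacency in the SGDP always acts in the intended direction, before and after observing data. Its total effect on the prior is nevertheless negligible on large sparse graphs unless $\tau$ decreases with $n$. Formula \eqref{eq:Lambda} gives the scale of $\tau$ at which the effect appears. Taking $\alpha\beta>1$ does slow the creation of clusters, although for fixed $\tau$ all but finitely many of them are singletons.

Theorems~\ref{thm:K} and~\ref{thm:tv} are asymptotic statements about the prior, and the latter uses the uniformly random order. They do not imply that the posteriors with and without adjacency are close, because informative data can favour partitions that are rare under both priors. The size of the posterior effect depends on the likelihood and is not determined here.

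\begin{thebibliography}{99}

\bibitem[Dahl et~al.(2017)]{dahl}
Dahl, D.~B., R.~Day, and J.~W. Tsai (2017). Random partition distribution indexed by pairwise information. \emph{Journal of the American Statistical Association} 112, 721--732.

\bibitem[Davis(1990)]{davis}
Davis, B. (1990). Reinforced random walk. \emph{Probability Theory and Related Fields} 84, 203--229.

\bibitem[Ethier and Kurtz(1986)]{ek}
Ethier, S.~N. and T.~G. Kurtz (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley.

\bibitem[Gnedin(2006)]{gnedin}
Gnedin, A. (2006). Constrained exchangeable partitions. arXiv:math/0608621.

\bibitem[Hall and Heyde(1980)]{hh}
Hall, P. and C.~C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem[Hjort(2000)]{hjort}
Hjort, N.~L. (2000). Bayesian analysis for a generalised Dirichlet process prior. Statistical Research Report, University of Oslo.

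\bibitem[Lu et~al.(2018)]{lu}
Lu, J., M.~Li, and D.~Dunson (2018). Reducing over-clustering via the powered Chinese restaurant process. arXiv:1802.05392.

\bibitem[Oliveira and Spencer(2005)]{os}
Oliveira, R. and J.~Spencer (2005). Connectivity transitions in networks with super-linear preferential attachment. arXiv:math/0510446.

\bibitem[Pitman(1995)]{pitman}
Pitman, J. (1995). Exchangeable and partially exchangeable random partitions. \emph{Probability Theory and Related Fields} 102, 145--158.

\bibitem[Poux-M\'edard et~al.(2021)]{poux}
Poux-M\'edard, G., J.~Velcin, and S.~Loudcher (2021). Powered Dirichlet process for controlling the importance of ``rich-get-richer'' prior assumptions in Bayesian clustering. arXiv:2104.12485.

\bibitem[Rodriguez and Dunson(2014)]{rd}
Rodriguez, A. and D.~B. Dunson (2014). Functional clustering in nested designs: Modeling variability in reproductive epidemiology studies. \emph{The Annals of Applied Statistics} 8, 1416--1442.

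\bibitem[Wakayama et~al.(2023)]{wsk}
Wakayama, T., S.~Sugasawa, and G.~Kobayashi (2023). Similarity-based random partition distribution for clustering functional data. arXiv:2308.01704.

\end{thebibliography}

\end{document}
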